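\documentclass[11pt,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hs}[1]{\|#1\|_{H.S.}}
\newcommand{\op}[1]{\|#1\|_{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Dimension-Free Wasserstein Bounds via Exchangeable Pairs with Applications to Wishart Matrices and Fourth Moment Theorems}
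\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} The Wasserstein bound of Fang and Koike for $d$-dimensional exchangeable pairs contains a factor $d^{1/4}$. We remove this factor. For a scalar regression matrix, the resulting fourth moment bound has an absolute constant and is attained, up to that constant, in every dimension. A general regression matrix costs at most the square root of the logarithm of its condition number. For a standard Gaussian target we also bound the $p$-Wasserstein distances. As applications, we show that Wishart matrices of size $n$ and degree $N\geq n$ are at 2-Wasserstein distance of exact order $\sqrt{n^3/N}$ from their Gaussian limit under four moments, sharpen a multivariate de Jong theorem, and prove a dimension-free fourth moment theorem on the Poisson space.

\medskip
\noindent{\bf AMS 2020 subject classification:} 60F05, 62E17

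\noindent{\bf Keywords and phrases:} Exchangeable pairs, F\"ollmer process, fourth moment theorem, Stein's method, Wasserstein distance, Wishart matrix

\section{Introduction and Main Results}

Suppose that a standardized random variable $W$ is part of an exchangeable pair $(W,W')$ with $\E[W'-W\mid W]=-\lambda W$. The theorem of \citet{St86} states that, for $Z\sim N(0,1)$,
\begin{equation}\label{stein}
\cW_1(W,Z)\leq\sqrt{\frac2\pi}\,\E\Big|1-\frac{\E[(W'-W)^2\mid W]}{2\lambda}\Big|+\frac{\E|W'-W|^3}{2\lambda}.
\end{equation}
Here $\cW_p(W,Z)$ is the infimum of $\|W-Z\|_p$ over all couplings. \citet{CM08} and \citet{RR09} carried the method to $\RR^d$, mainly for smooth test functions. This paper concerns the price of the dimension in Wasserstein bounds.

\medskip
\textbf{Basic setting.}\quad Let $(W,W')$ be an exchangeable pair in $\RR^d$ with $\E|W|^2<\infty$, and put $D=W'-W$. Fix an invertible matrix $\Lambda$, a positive definite matrix $\Sigma$ and a $\sigma$-field $\cG\supset\sigma(W)$. Put $F=\Lambda^{-1}D$, and define the random vector $R$ and the random matrix $E$ by
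\begin{equation}\label{setting}
\E[F\mid\cG]=-(W+R),\qquad \tfrac12\E[FD^\top\mid\cG]=\Sigma+E.
\end{equation}
Throughout, $Z\sim N(0,\Sigma)$ and
\[
\ell=\op{\Lambda^{-1}},\qquad \tau=\op{\Sigma^{-1/2}},\qquad d_*=\tau^2(\E|W|^2\vee\tr\Sigma)\geq d.
\]
The $L^p$ norm of a random matrix is that of its Hilbert--Schmidt norm. The letters $c,C$ denote positive absolute constants.

The main result of \citet[Theorem 1.1]{FK22} is, up to the values of the constants,
\begin{equation}\label{FK}
\cW_1(W,Z)\leq C\Big\{\|R\|_1+\tau\|E\|_1+\tau\,d_*^{1/4}\sqrt{\E[|F||D|^3]}\Big\}.
\end{equation}
The factor $d^{1/4}$ also appears in the $\cW_p$ bounds of \citet{Bo20} and \citet[Theorem 2.1]{FK23}. Recently \citet{FSWW26} removed it for sums of independent random vectors. The last step of their proof uses independence, through centering and Rosenthal's inequality. We remove the factor for general exchangeable pairs.

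To accommodate a non-scalar $\Lambda$, we use the weight
\[
L=\log\frac{e\ell|D|}{|F|}\qquad(L=1\text{ if }D=0).
\]
It equals $1$ when $\Lambda=\lambda I_d$. In general,
\begin{equation}\label{L}
1\leq L\leq\log\big(e\op{\Lambda}\op{\Lambda^{-1}}\big),\qquad L|F|\leq\ell|D|.
\end{equation}

\begin{theorem}[Dimension-free Wasserstein bound]\label{t1}
In the basic setting,
\begin{equation}\label{main}
\cW_1(W,Z)\leq C\Big\{\|R\|_1+\tau\|E\|_1+\tau\sqrt{\E[L|F||D|^3]}\Big\}.
\end{equation}
The same inequality holds with $L$ replaced by $\log(ed_*)$.
\end{theorem}

For scalar $\Lambda$, \eqref{main} is \eqref{FK} with $d_*^{1/4}$ deleted. For every $\Lambda$, its last term is at most $\tau\sqrt{\ell\,\E|D|^4}$. The second assertion shows that the theorem contains \eqref{FK} in all cases, up to the absolute constant.

\medskip
\textbf{Optimality of the bound.}\quad Let $W_j=n^{-1/2}\sum_{i=1}^n\epsilon_{ij}$, $1\leq j\leq d$, where the $\epsilon_{ij}$ are independent uniform signs. Obtain $W'$ by flipping one of the $nd$ signs, chosen uniformly. With $\Sigma=I_d$ and $\Lambda=\frac{2}{nd}I_d$ we have $R=0$, $E=0$ and $\E[|F||D|^3]=8d/n$. Each $W_j$ lies in a fixed translate $\mathbb L$ of $2n^{-1/2}\mathbb Z$, so
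\begin{equation}\label{lattice}
\cW_1(W,Z)\geq d^{-1/2}\sum_{j=1}^d\E\,\mathrm{dist}(Z_j,\mathbb L)\geq c\sqrt{d/n}.
\end{equation}
Thus \eqref{main} has the right order for all $n$ and $d$, whereas \eqref{FK} gives $d^{3/4}/\sqrt n$.

\medskip
Theorem \ref{t1} comes from an inequality for the costs
\[
\Theta_\delta(x)=\min\{|x|^2,\delta|x|\},\qquad\delta>0,
\]
where $|x|$ means $\hs{x}$ if $x$ is a matrix. For a standard Gaussian target it reads as follows.

\begin{theorem}[All costs between linear and quadratic]\label{t2}
Let $\Sigma=I_d$. There is a coupling of $W$ and $Z$, depending only on the law of $W$, such that for every $\delta>0$,
\begin{equation}\label{master}
\E\Theta_\delta(W-Z)\leq C\big\{\E\Theta_\delta(R)+\E\Theta_\delta(E)+J_\delta\big\},
\end{equation}
where $J_\delta=\E[L|F||D|^3;|D|\leq\delta]+\delta\,\E[|F||D|^2;|D|>\delta]$. Consequently,
\begin{equation}\label{Wp}
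\|W-Z\|_p\leq C\Big\{\|R\|_p+\|E\|_p+\big(\E[L|F||D|^{p+1}]\big)^{1/p}\Big\},\qquad1\leq p\leq2.
\end{equation}
For $p=1$ the weight $L$ can be omitted.
\end{theorem}

The case $p=1$ is Stein's inequality \eqref{stein} in every dimension, with an absolute constant and no logarithm; compare \citet{Ra18} for independent sums. The case $p=2$ gives
\begin{equation}\label{W2}
\cW_2(W,Z)\leq C\Big\{\|R\|_2+\|E\|_2+\sqrt{\ell\,\E|D|^4}\Big\}.
\end{equation}
The exponents in \eqref{Wp} are those found by \citet{Ri09} for sums of independent real variables. A general $\Sigma$ can be treated by applying the theorem to $\Sigma^{-1/2}W$.

\begin{theorem}[Higher orders]\label{t3}
Let $\Sigma=I_d$ and $2<p<\infty$. The same coupling satisfies
\[
\|W-Z\|_p\leq C_p\Big\{\|R\|_p+\|E\|_p+\big\|\ell(1+\op{E})\,\E[|D|^4\mid\cG]\big\|_{p/2}^{1/2}\Big\},
\]
where $C_p$ depends only on $p$.
\end{theorem}

\begin{remark}
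Two questions are left open. We do not know whether $L$ can be dropped from \eqref{main} when $\Lambda$ is ill-conditioned, or whether $1+\op{E}$ can be dropped from Theorem \ref{t3}. Also, unlike \citet{FK23}, we do not track the growth of $C_p$.
\end{remark}

\textbf{Sums of independent random vectors.}\quad Let $W=\sum_{i=1}^nX_i$ have independent centered summands and covariance $I_d$. Resampling a uniformly chosen summand gives $\Lambda=I_d/n$, $R=0$ and $E=\frac12\sum_i(X_iX_i^\top-\E X_iX_i^\top)$. Hence \eqref{W2} yields $\cW_2(W,Z)^2\leq C\sum_i\E|X_i|^4$. This special case is not new: it is Corollary 2.2 of \citet{FSWW26}.

\medskip
\textbf{Method.}\quad We use the trapezoid-rule symmetry of \citet[Lemma 3.1]{FK22} and the process of \citet{Fo85}, whose drift is a martingale (\citealp{Le13}). Orthogonality of martingale increments in this coupling was used by \citet{EMZ20}. \citet{FSWW26} combined it with the score expansion of \citet{Bo20} and Bessel's inequality. We borrow these ideas, and Theorem \ref{t3} is essentially a conditional version of their argument.

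For a general pair, that argument loses the factor $1+\op{E}$ on large jumps and does not give the $L^1$ norms in \eqref{main}. The main new step is Lemma \ref{test}. It shows that the drift is controlled by its pairing with one bounded vector field whose Gaussian average has a dimension-free Lipschitz constant. Large jumps can then be estimated pathwise.

\medskip
Our last main result is for continuous families of pairs. It improves Theorem 1.3 of \citet{FK22}.

\begin{theorem}[Continuous version]\label{t4}
Let $\E|W|^2<\infty$, and let $(W,W_t)$ be exchangeable for each $t>0$. With $D_t=W_t-W$, assume that as $t\downarrow0$,
\[
t^{-1}\E[D_t\mid\cG]\to-\Lambda(W+R),\qquad t^{-1}\E[D_tD_t^\top\mid\cG]\to2\Lambda\Sigma+S\qquad\text{in }L^1.
\]
Put $\rho=\limsup_{t\downarrow0}t^{-1}\E|D_t|^4$. Then
\[
\cW_p(W,Z)\leq C\big\{\|R\|_p+\tau\|\Lambda^{-1}S\|_p+\tau\sqrt{\ell\rho}\big\}
\]
holds for $p=1$, and also for $p=2$ if $\Sigma=I_d$.
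\end{theorem}

\section{Applications}

We revisit the three applications of \citet{FK22}. The proofs are in Section \ref{pfapp}.

\subsection{Wishart matrices}

Let $X_{ik}$, $1\leq i\leq n$, $1\leq k\leq N$, be independent, with mean $0$, variance $1$ and $\E X_{ik}^4\leq\beta$. Let $W$ be the vector with coordinates
\[
W_{ij}=\frac1{\sqrt N}\sum_{k=1}^NX_{ik}X_{jk},\qquad1\leq i<j\leq n,
\]
and let $Z$ be standard Gaussian of the same dimension. For i.i.d.\ entries, \citet[Section 2.1 and Theorem A.1]{FK22} bounded $\cW_1(W,Z)$ by a multiple of $n^2/\sqrt N$ under four moments, and of $(n^3/N)^{1/2}\vee(n^3/N)^{2/3}$ under six. The bound for independent sums, applied to the $N$ columns, also gives only $n^2/\sqrt N$.

\begin{theorem}\label{wishart}
We have $\cW_2(W,Z)\leq C\beta\sqrt{n^3/N}$. If $N\geq n\geq3$, then also $\cW_2(W,Z)\geq c\beta^{-1}\sqrt{n^3/N}$.
\end{theorem}

\subsection{Degenerate $U$-statistics}

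Let $W_1,\dots,W_d\in L^4$ be functions of $n$ independent variables, with variance $1$ and Hoeffding decompositions $W_j=\sum_{|J|=p_j}W_j^J$, where $1\leq p_j\leq q$. Assume that $\Sigma=\Cov(W)$ is invertible. Put $\varrho_j^2=\max_i\sum_{J\ni i}\Var(W_j^J)$ and
\[
B=\big|\E|W|^4-\E|Z|^4\big|+d\sum_{j=1}^d\big(|\E W_j^4-3|+\varrho_j^2\big).
\]

\begin{theorem}\label{dejong}
For a constant $C_q$ depending only on $q$, we have $\cW_1(W,Z)\leq C_q\tau\sqrt B$. If $\Sigma=I_d$, the same bound holds for $\cW_2(W,Z)$.
\end{theorem}

This saves a factor $d_*^{1/4}$ in the second term of Theorem 2.2 of \citet{FK22}.

\subsection{Poisson functionals}

Consider a Poisson random measure with a $\sigma$-finite control. Let $W_j\in L^4$ belong to its $q_j$-th chaos, where $1\leq q_j\leq q$, and assume that $\Sigma=\Cov(W)$ is invertible.

\begin{theorem}\label{poisson}
We have
\[
\cW_1(W,Z)\leq Cq\tau\sqrt{\E|W|^4-\E|Z|^4}.
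\]
If $\Sigma=I_d$, the same bound holds for $\cW_2(W,Z)$.
\end{theorem}

\citet{NR14} used the same quantity for Gaussian chaos. On the Poisson space, Theorem 2.3 of \citet{FK22} has an additional term, of order $d^{3/4}\{\sum_j(\E W_j^4-3)\}^{1/2}$ when $\Sigma=I_d$. For independent standardized Poisson coordinates with parameter $n\geq1$, their bound is of order $d^{5/4}/\sqrt n$. Ours is of order $\sqrt{d/n}$, which is exact by the argument for \eqref{lattice}.

\section{Proofs}

\subsection{Proofs of main results}

Replacing $(W,W',\Sigma)$ by $(\tau W,\tau W',\tau^2\Sigma)$, we may and do assume that $\tau=1$. Thus $\Sigma\succeq I_d$.

We write $\gamma$ for the standard Gaussian measure and $\xi$ for a vector with law $\gamma$, independent of $(W,W',\cG)$. For a vector field $\varphi$, $\nabla\varphi$ is its Jacobian matrix and $\partial_y\varphi$ its derivative in the direction $y$. We use the elementary relations
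\[
\Theta_\delta(x+y)\leq4\Theta_\delta(x)+4\Theta_\delta(y),\quad\Theta_\delta(tx)\leq(t\vee t^2)\Theta_\delta(x),\quad t^2\Theta_{\delta/t}(x)=\Theta_\delta(tx).
\]
The convex function equal to $|x|^2$ for $|x|\leq\delta$ and to $2\delta|x|-\delta^2$ otherwise lies between $\Theta_\delta$ and $2\Theta_\delta$. Hence Jensen's inequality holds for $\Theta_\delta$ up to a factor $2$.

The first lemma is the symmetry argument of \citet{FK22}, written for vector fields.

\begin{lemma}\label{identity}
Let $\varphi:\RR^d\to\RR^d$ be smooth, with $\varphi$ and $\nabla\varphi$ bounded. Put
\begin{equation}\label{T}
\begin{split}
T_\varphi&=\varphi(W')-\varphi(W)-\tfrac12\{\nabla\varphi(W)+\nabla\varphi(W')\}D\\
&=-\frac12\int_0^1u(1-u)\,\partial_D^3\varphi(W+uD)\,du.
\end{split}
\end{equation}
Then $\cS(\varphi):=\E[W\cdot\varphi(W)-\langle\Sigma,\nabla\varphi(W)\rangle_{H.S.}]$ satisfies
\[
\cS(\varphi)=\E\big[-R\cdot\varphi(W)+\langle E,\nabla\varphi(W)\rangle_{H.S.}+\tfrac12F\cdot T_\varphi\big].
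\]
\end{lemma}

\begin{proof}
The second line of \eqref{T} is the remainder in the trapezoid rule. Exchanging $W$ and $W'$ changes the signs of $F$ and $D$. Therefore
\begin{equation}\label{swap}
\tfrac12\E[F\cdot T_\varphi]=-\E\big[F\cdot\{\varphi(W)+\tfrac12\nabla\varphi(W)D\}\big].
\end{equation}
Now condition on $\cG$ and use \eqref{setting}.
\end{proof}

We apply this to Gaussian averages $\bar\phi(w)=\E\phi(Aw+B\xi)$, where $\phi$ is measurable, $|\phi|\leq M$, $\op A\leq1$ and $\op{B^{-1}A}\leq\eta$. Differentiating the Gaussian density and using Bessel's inequality gives
\begin{equation}\label{HS}
\nabla\bar\phi(w)=\E[\phi(Aw+B\xi)\xi^\top]B^{-1}A,\qquad\hs{\nabla\bar\phi(w)}^2\leq\eta^2\,\E|\phi(Aw+B\xi)|^2.
\end{equation}
For $k=1,3$, put all $k$ derivatives on the density, or put one on $\phi$ if it is Lipschitz. This gives $|\partial_y^k\bar\phi|\leq C\min\{M\eta,\Lip(\phi)\}\eta^{k-1}|y|^k$. By the two lines of \eqref{T},
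\begin{equation}\label{Tbound}
|T_{\bar\phi}|\leq C\min\{M\eta,\Lip(\phi)\}\,|D|\min\{1,\eta^2|D|^2\}.
\end{equation}

\medskip
\textbf{The coupling.}\quad Let $A_r=I_d-(1-r)\Sigma^{-1}$. Take a standard Gaussian vector $\xi_0$ and a standard Brownian bridge $(b_r)_{0\leq r\leq1}$, independent of each other and of $(W,W',\cG)$. Define
\[
X_0=A_0W+A_0^{1/2}\xi_0,\qquad X_r=(1-r)X_0+rW+b_r,\qquad\cF_r=\sigma(X_u:u\leq r).
\]
For fixed $r=1-t\in(0,1)$ we can write
\begin{equation}\label{Xr}
X_r=A_rW+(tA_r)^{1/2}\xi,\qquad\frac{W-X_r}{t}=\Sigma^{-1}W-t^{-1/2}A_r^{1/2}\xi.
\end{equation}
Set $v_r=\E[(W-X_r)/(1-r)\mid\cF_r]$ for $0\leq r<1$. Since $(W-X_r)/(1-r)=W-X_0-b_r/(1-r)$ is a martingale in the filtration enlarged by $W$, the process $v$ is an $(\cF_r)$-martingale. Also $\int_0^1\E|v_r|dr<\infty$ by \eqref{Xr}.

The process $X_r-X_0-\int_0^r(W-X_u)(1-u)^{-1}du$ is a Brownian motion in the enlarged filtration. By projection and L\'evy's theorem, $\hat B_r=X_r-X_0-\int_0^rv_udu$ is an $(\cF_r)$-Brownian motion. Hence
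\begin{equation}\label{V}
W-V=\int_0^1v_r\,dr,\qquad V:=X_0+\hat B_1\overset{d}{=}A_0W+(I_d+A_0)^{1/2}\xi.
\end{equation}
If $\Sigma=I_d$, then $V\sim N(0,I_d)$.

If $W\sim N(0,\Sigma)$, a covariance computation shows that $X$ is a Brownian motion started from $N(0,\Sigma-I_d)$. The conditional law of $X$ given $W=w$ does not depend on the law $\mu$ of $W$. So in general, the law of $(X_u)_{u\leq r}$ has density $e^{f_r(X_r)}$ with respect to that of this Brownian motion, where
\[
e^{f_r(x)}=c_r\int\exp\Big(-\frac{|w-x|^2}{2t}+\frac{w^\top\Sigma^{-1}w}{2}\Big)\mu(dw),\qquad r=1-t\in(0,1),
\]
and $c_r$ is a constant. The normalized integrand at $x=X_r$ is the conditional law of $W$ given $\cF_r$. We record three consequences.
\begin{enumerate}
\item[(a)] The function $f_r(x)+|x|^2/(2t)$ is a finite log-Laplace transform, hence smooth and convex.
\item[(b)] $v_r=\nabla f_r(X_r)$.
\item[(c)] For $0<h<r$, given $\cF_{r-h}$, the increment $X_r-X_{r-h}$ has mean $hv_{r-h}$ and law proportional to $e^{f_r(X_{r-h}+y)}\gamma_h(dy)$, where $\gamma_h=N(0,hI_d)$.
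\end{enumerate}

The field $\nabla f_r$ need not have a dimension-free Lipschitz constant. The next lemma replaces it by its Yosida approximation. The use of infimal convolution inside an exponential moment is in the spirit of \citet{Ma91} and \citet{BG99}.

\begin{lemma}\label{test}
Let $0<t\leq1/2$, $r=1-t$ and $M>0$. There is a measurable field $\phi$ such that
\[
|\phi|\leq M,\qquad|\phi|^2\leq2\nabla f_r\cdot\phi,\qquad\E\Theta_M(v_{1-2t})\leq C\,\E[v_r\cdot\phi(X_r)],
\]
and such that $\Lip(\phi)\leq2/t$ if $M^2t>1$.
\end{lemma}

\begin{proof}
Write $f=f_r$, and let $\Pi$ be the projection onto the ball of radius $M$. If $M^2t\leq1$, take $\phi=\Pi(\nabla f)$. Then $\nabla f\cdot\phi=\Theta_M(\nabla f)\geq|\phi|^2$, and Jensen's inequality finishes the proof. From now on assume that $M^2t>1$, and put $h=t/2$.

\emph{Step 1: the field.} By (a), the minimum
\[
Qf(x)=\min_y\Big\{f(y)+\frac{|x-y|^2}{2h}\Big\}
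\]
is attained at a unique point $j(x)$. Put $\psi(x)=(x-j(x))/h=\nabla f(j(x))$. Also by (a),
\begin{equation}\label{mono}
(\nabla f(y)-\nabla f(y'))\cdot(y-y')\geq-|y-y'|^2/t.
\end{equation}
Let $\Delta$ denote differences between two points. Applying \eqref{mono} to their images under $j$ gives
\[
|\Delta x|^2=|\Delta j|^2+t\,\Delta j\cdot\Delta\psi+h^2|\Delta\psi|^2\geq h^2|\Delta\psi|^2.
\]
So $\Lip(\psi)\leq2/t$. Applying \eqref{mono} to $x$ and $j(x)$ gives
\[
q:=\nabla f\cdot\psi\geq|\psi|^2/2.
\]
Finally, (a) implies $f(j(x))\geq f(x)-hq(x)-h|\psi(x)|^2/4$, and hence
\begin{equation}\label{Qf}
f-hq\leq Qf.
\end{equation}
Take $\phi=\Pi(\psi)$. Then $\Lip(\phi)\leq2/t$ and $\nabla f\cdot\phi=q\min\{1,M/|\psi|\}$. The last quantity is at least $|\phi|^2/2$. It is also at least $\Theta_M(\sqrt q)/\sqrt2$, because $|\psi|\leq\sqrt{2q}$. Since $1-2t\leq r-h$, it now suffices to prove
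\begin{equation}\label{goal}
\Theta_M(v_{r-h})\leq96\,\E\big[\Theta_M\big(\sqrt{q(X_r)}\big)\mid\cF_{r-h}\big].
\end{equation}

\emph{Step 2: an exponential inequality.} For the rest of the proof, condition on $\cF_{r-h}$. Write $x_0=X_{r-h}$, $Y=X_r-x_0$ and $U=hq(X_r)\geq0$. For $u\in\RR^d$, a Gaussian shift and the bound $Qf(z+hu)\leq f(z)+h|u|^2/2$ give
\[
\int e^{u\cdot y+Qf(x_0+y)}\gamma_h(dy)=e^{h|u|^2/2}\int e^{Qf(x_0+y+hu)}\gamma_h(dy)\leq e^{h|u|^2}\int e^{f(x_0+y)}\gamma_h(dy).
\]
By (c) and \eqref{Qf}, $\E e^{u\cdot Y-U}\leq e^{h|u|^2}$. Let $\zeta$ be the component of $Y/\sqrt h$ in the direction of $v_{r-h}$ (any direction if $v_{r-h}=0$). Then
\begin{equation}\label{exp}
\E\zeta=\sqrt h\,|v_{r-h}|,\qquad\E e^{a\zeta-U}\leq e^{a^2}\quad(a\in\RR).
\end{equation}

\emph{Step 3: truncation.} Put $\kappa=hM^2>1/2$ and $\omega=\E\min\{U,\sqrt{\kappa U}\}$. Then $\PP(U>\kappa)\leq2\omega$. Let $0\leq a\leq\sqrt\kappa$. From $z\leq e^z-1$ and \eqref{exp},
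\[
\E[a\zeta-a^2-U;U\leq\kappa]\leq1-\PP(U\leq\kappa),\qquad\text{so}\qquad a\E[\zeta;U\leq\kappa]\leq a^2+3\omega.
\]
Averaging the inequality in \eqref{exp} over $a\sim N(0,1/4)$ gives $\E e^{\zeta^2/8-U}\leq\sqrt2$. Thus $\chi=(\zeta^2/8-U)_+$ has mean at most $\sqrt2$. Since $|\zeta|\leq\sqrt{8U}+\sqrt{8\chi}$, the Cauchy--Schwarz inequality yields
\[
a\E[\zeta;U>\kappa]\leq\sqrt8\,\omega+a\big(16\sqrt2\,\omega\big)^{1/2}\leq a^2+9\omega.
\]
Altogether $a\E\zeta\leq2a^2+12\omega$. The choice $a=\min\{\E\zeta/4,\sqrt\kappa\}$ gives
\[
\min\{(\E\zeta)^2,\sqrt\kappa\,\E\zeta\}\leq96\,\omega.
\]
Dividing by $h$ proves \eqref{goal}.
\end{proof}

We now insert this field into Lemma \ref{identity}.

\begin{lemma}\label{scale}
Let $0<t\leq1/2$, $\delta>0$ and $\cA_t=\{|D|\leq\delta,\ \ell|D|^3\leq t|F|\}$. Then
\begin{multline*}
\E\Theta_\delta(tv_{1-2t})\leq C\Big\{\sqrt t\,\E[\Theta_\delta(R)+\Theta_\delta(E)]+\frac\ell t\,\E[|D|^6;\cA_t]\\
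+\min\{t,\delta\sqrt t\}\,\E\big[|F||D|\min\{1,|D|^2/t\};\cA_t^c\big]\Big\}.
\end{multline*}
\end{lemma}

\begin{proof}
Take $\phi$ from Lemma \ref{test} with $M=\delta/t$. Put $r=1-t$ and $\bar\phi(w)=\E\phi(A_rw+(tA_r)^{1/2}\xi)$. Then \eqref{HS} and \eqref{Tbound} apply with $\eta=t^{-1/2}$. By \eqref{Xr} and \eqref{HS},
\begin{equation}\label{I}
\mathcal I:=\E[v_r\cdot\phi(X_r)]=\E[\Sigma^{-1}W\cdot\bar\phi(W)-\tr\nabla\bar\phi(W)]=\cS(\Sigma^{-1}\bar\phi).
\end{equation}
This is finite because $\phi$ is bounded. Define the nonnegative $\cG$-measurable variables $a,b,y,\theta$ by
\begin{gather*}
a^2=\E[|\phi(X_r)|^2\mid W],\qquad b^2=\ell t^{-3}\E[|D|^61_{\cA_t}\mid\cG],\\
y=|R|+t^{-1/2}\hs E,\qquad\theta=\max\{1,y/M\}.
\end{gather*}
By Lemma \ref{test}, $a\leq M$ and $\E a^2\leq2\mathcal I$. Write $\tilde F=\Sigma^{-1}F$ and $T=T_{\bar\phi}$. Lemma \ref{identity} and \eqref{HS} give
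\begin{equation}\label{I2}
\mathcal I\leq\E[ay]+\tfrac12\E[\tilde F\cdot T].
\end{equation}
Whether or not $M^2t>1$, \eqref{Tbound} gives
\begin{equation}\label{T2}
|T|\leq Ct^{-2}\min\{t,\delta\sqrt t\}\,|D|\min\{1,|D|^2/t\}.
\end{equation}
On $\cA_t^c$ we use only this bound. On $\cA_t$, where $|D|^2\leq t$, we split $\tilde F$ into two parts.

By \eqref{setting},
\begin{equation}\label{K}
K:=\E[\tilde F\tilde F^\top\mid\cG]=2(I_d+\Sigma^{-1}E)(\Lambda^{-1})^\top\Sigma^{-1}.
\end{equation}
Let $P$ be the spectral projection of $K$ onto the eigenvalues exceeding $4\ell\theta$. Let $s$ be such an eigenvalue, with unit eigenvector $u$, and put $\epsilon=|E^\top\Sigma^{-1}u|$. By \eqref{K}, $s\leq2\ell(1+\epsilon)$. This forces $\epsilon>\theta\geq1$, so $s\leq4\ell\epsilon^2/\theta$. Summing over an orthonormal family of eigenvectors gives
\[
\E[|P\tilde F|^2\mid\cG]\leq4\ell\hs E^2/\theta\leq4\ell ty^2/\theta.
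\]
Since $|T|\leq C|D|^3/t^2$ by \eqref{T2}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Ppart}
\big|\E[P\tilde F\cdot T\,1_{\cA_t}\mid\cG]\big|\leq Cyb/\sqrt\theta.
\end{equation}

For the other part, put $x=t^{-1/2}A_r^{1/2}D$. A Gaussian shift in \eqref{T} gives
\begin{equation}\label{Phi}
\begin{split}
T&=\int\phi(A_rW+(tA_r)^{1/2}z)\,\Phi(x,z)\,\gamma(dz),\\
\Phi(x,z)&=-\frac12\int_0^1u(1-u)\frac{\partial^3}{\partial u^3}e^{ux\cdot z-u^2|x|^2/2}\,du.
\end{split}
\end{equation}
The function $\Phi(x,\cdot)$ depends only on the component of $z$ along $x$. Computing the derivative shows that $\|\Phi(x,\cdot)\|_{L^p(\gamma)}\leq C_p|x|^3$ for $|x|\leq1$ and $p<\infty$. For each $z$, since $\op{(I_d-P)K}\leq4\ell\theta$,
\[
\big|\E[(I_d-P)\tilde F\,\Phi(x,z)1_{\cA_t}\mid\cG]\big|^2\leq4\ell\theta\,\E[\Phi(x,z)^21_{\cA_t}\mid\cG].
\]
The factor involving $\phi$ in \eqref{Phi} is $\cG$-measurable. So the Cauchy--Schwarz inequality in $z$ gives
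\begin{equation}\label{Qpart}
\big|\E[(I_d-P)\tilde F\cdot T\,1_{\cA_t}\mid\cG]\big|\leq C\sqrt\theta\,ab.
\end{equation}

We have $y^2/\theta=\Theta_M(y)$. Because $a\leq M$, we also have $\theta a^2\leq a^2+\Theta_M(y)$. Therefore
\[
ay+Cyb/\sqrt\theta+C\sqrt\theta\,ab\leq\tfrac14a^2+C'\{\Theta_M(y)+b^2\}
\]
for an absolute constant $C'$. Insert \eqref{Ppart} and \eqref{Qpart} into \eqref{I2}, and absorb $\frac14\E a^2\leq\frac12\mathcal I$. This gives
\[
\mathcal I\leq C\,\E\big[\Theta_M(y)+b^2+|F||T|1_{\cA_t^c}\big].
\]
Multiply by $t^2$, and use Lemma \ref{test}, \eqref{T2} and $t^2\Theta_M(y)=\Theta_\delta(ty)\leq4\sqrt t\{\Theta_\delta(R)+\Theta_\delta(E)\}$.
\end{proof}

The martingale property lets us add the scales without a logarithmic loss.

\begin{proposition}\label{prop}
For every $\delta>0$, the vector $V$ in \eqref{V} satisfies
\[
\E\Theta_\delta(W-V)\leq C\{\E\Theta_\delta(R)+\E\Theta_\delta(E)+J_\delta\}.
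\]
\end{proposition}

\begin{proof}
We sum Lemma \ref{scale} over $t=2^{-k}$, $k\geq1$. Fix $D\neq0$ and put $t_*=\ell|D|^3/|F|$, so that $L=\log(et_*/|D|^2)$. If $|D|\leq\delta$, then $\cA_t$ occurs exactly when $t\geq t_*$, and
\[
\sum_{t\geq t_*}\frac{\ell|D|^6}t\leq2|F||D|^3,\qquad\sum_{t<t_*}\min\{t,|D|^2\}\leq CL|D|^2.
\]
If $|D|>\delta$, then $\cA_t$ never occurs, and $\sum_t\delta\sqrt t\min\{1,|D|^2/t\}\leq C\delta|D|$. With $s_k=1-2^{-k}$, we conclude that
\begin{equation}\label{sum}
\sum_{k\geq0}\E\Theta_\delta(2^{-k}v_{s_k})\leq C\{\E\Theta_\delta(R)+\E\Theta_\delta(E)+J_\delta\}.
\end{equation}

For $k\geq1$ put $U_k=\int_{s_{k-1}}^1v_{r\wedge s_k}dr$. Then
\begin{equation}\label{mart}
W-V=v_0+\sum_{k\geq1}\big(U_k-\E[U_k\mid\cF_{s_{k-1}}]\big)\qquad\text{in }L^1,
\end{equation}
because the $n$-th partial sum is $\int_0^1v_{r\wedge s_n}dr$. Each $U_k$ is $2^{1-k}$ times an average of conditional expectations of $v_{s_k}$. Hence $\E\Theta_\delta(U_k)\leq8\,\E\Theta_\delta(2^{-k}v_{s_k})$.

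Split each $U_k$ according to whether $|U_k|\leq\delta$. This writes the series in \eqref{mart} as a sum $N_1+N_2$ of two martingale series, with
\[
\E|N_1|\leq2\sum_k\E[|U_k|;|U_k|>\delta],\qquad\E|N_2|^2\leq\sum_k\E[|U_k|^2;|U_k|\leq\delta].
\]
The second bound uses orthogonality of martingale differences. Finally,
\[
\Theta_\delta(W-V)\leq C\{\Theta_\delta(v_0)+\delta|N_1|+|N_2|^2\},
\]
and \eqref{sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $m=\E[L|F||D|^3]$ and $\varepsilon=\|R\|_1+\|E\|_1$, and fix $\delta>0$. We have $J_\delta\leq m$ and $|x|\leq\delta+\Theta_\delta(x)/\delta$. So Proposition \ref{prop} gives
\begin{equation}\label{WV}
\E|W-V|\leq\delta+C(\varepsilon+m/\delta).
\end{equation}
It remains to compare $V$ with $Z$.

Let $g$ be $1$-Lipschitz. By \citet{LL86}, the function
\[
g_\delta(x)=\sup_z\inf_y\Big\{g(y)+\frac{|y-z|^2}{4\delta}-\frac{|x-z|^2}{2\delta}\Big\}
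\]
is $1$-Lipschitz and differentiable, with $|g-g_\delta|\leq\delta$ and $\Lip(\nabla g_\delta)\leq1/\delta$.

For a $1$-Lipschitz function $G$, let $G_u(w)=\E G(e^{-u}w+\sqrt{1-e^{-2u}}\,\Sigma^{1/2}\xi)$ and $\varphi_u=\nabla G_u$. The Ornstein--Uhlenbeck equation gives $\frac d{du}\E G_u(W)=-\cS(\varphi_u)$. Moreover $|\varphi_u|\leq e^{-u}$, and $\hs{\nabla\varphi_u}\leq e^{-2u}(1-e^{-2u})^{-1/2}$ by \eqref{HS}. Both bounds have integral $1$ over $(0,\infty)$. By Lemma \ref{identity}, for $u_0\geq0$,
\begin{equation}\label{OU}
|\E G_{u_0}(W)-\E G(Z)|\leq\varepsilon+\frac12\int_{u_0}^\infty\E[|F||T_{\varphi_u}|]\,du.
\end{equation}

Take $u_0=0$ and $G(w)=\E g_\delta(A_0w+(I_d+A_0)^{1/2}\xi)$. Then $\E G(W)=\E g_\delta(V)$. Also $\E G(Z)=\E g_\delta(Z)$, because $A_0\Sigma A_0+I_d+A_0=\Sigma$. Here
\[
\varphi_u(w)=e^{-u}A_0\,\E\nabla g_\delta(e^{-u}A_0w+B\xi)
\]
for a symmetric matrix $B\succeq I_d$ depending on $u$. So \eqref{Tbound} with $\eta=1$ gives $|T_{\varphi_u}|\leq Ce^{-u}|D|^3/\delta$. Therefore $\cW_1(V,Z)\leq2\delta+\varepsilon+Cm/\delta$. Combining this with \eqref{WV} and optimizing over $\delta$ proves \eqref{main}.

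For the second assertion, take $G=g_\delta$ and $u_0=\delta^2/d_*$. Then $|\E G(W)-\E G_{u_0}(W)|\leq C\sqrt{u_0d_*}=C\delta$. Now \eqref{Tbound} applies with $\eta=u^{-1/2}$ and gives
\[
|T_{\varphi_u}|\leq C|D|^3\min\{u^{-3/2},(\delta u)^{-1}\}.
\]
The minimum has integral $(2+\log d_*)/\delta$ over $(u_0,\infty)$. By \eqref{OU},
\[
\cW_1(W,Z)\leq\varepsilon+C\delta+C\delta^{-1}\log(ed_*)\,\E[|F||D|^3].
\]
We again optimize over $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $Z=V$. Then \eqref{master} is Proposition \ref{prop}. Note that $J_\delta\leq\E[L|F||D|\Theta_\delta(D)]$. Letting $\delta\to\infty$ gives \eqref{Wp} for $p=2$. For $1<p<2$, integrate \eqref{master} using
\[
|x|^p=(p-1)(2-p)\int_0^\infty\Theta_\delta(x)\,\delta^{p-3}\,d\delta.
\]
For $p=1$, divide by $\delta$ and let $\delta\to0$. By \eqref{L}, $J_\delta/\delta\leq\ell\delta\,\E|D|^2+\E[|F||D|^2]$, so the weight $L$ disappears.
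\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $k\geq1$, $t=2^{-k}$, $r=s_k$ and $x=\sqrt{r/t}\,D$. Identity \eqref{I} holds for every bounded measurable $\phi$. In Lemma \ref{identity}, use \eqref{Phi} on $\{|x|\leq1\}$. On the complementary event, which is invariant under exchange, argue as in \eqref{swap}. We obtain $v_r=\E[\Upsilon_k\mid X_r]$, where
\begin{gather*}
\Upsilon_k=-R+\sqrt{r/t}\,E\xi+\E[F\Phi_*(x,z)\mid\cG]\big|_{z=\xi},\\
\Phi_*(x,z)=\tfrac12\Phi(x,z)1_{\{|x|\leq1\}}-(1+\tfrac12x\cdot z)1_{\{|x|>1\}},
\end{gather*}
and $\xi$ is as in \eqref{Xr}. The bridge $X_u-(u/r)X_r$, $u\leq r$, is independent of $(X_r,\cG)$. Hence also $v_r=\E[\Upsilon_k\mid\cF_r]$.

We have $\|\Phi_*(x,\cdot)\|_{L^p(\gamma)}\leq C_p\min\{|x|,|x|^3\}$. By \eqref{K}, $\op K\leq2\ell(1+\op E)$. The Cauchy--Schwarz and Minkowski inequalities therefore give
\[
\E[|\Upsilon_k|^p\mid\cG]^{2/p}\leq C_p\Big\{|R|^2+\frac{\hs E^2}t+\ell(1+\op E)\,\E\Big[\min\Big\{\frac{|D|^2}t,\frac{|D|^6}{t^3}\Big\}\Bigm|\cG\Big]\Big\}.
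\]
Put $H=\sum_{k\geq1}4^{-k}|\Upsilon_k|^2$. Since $\sum_t\min\{t|D|^2,|D|^6/t\}\leq C|D|^4$, the conditional Minkowski inequality shows that $\|H\|_{p/2}^{1/2}$ obeys the bound in the theorem.

Let $\Delta_k$ be the $k$-th term of the series in \eqref{mart}. By Jensen's inequality, $|\Delta_k|^2$ is at most $C4^{-k}$ times an average over $r$ of $\E[|\Upsilon_k|^2\mid\cF_r]$. Hence, for any random variable $Y\geq0$,
\[
\E\Big[Y\sum_k|\Delta_k|^2\Big]\leq C\,\E\Big[H\sup_r\E[Y\mid\cF_r]\Big].
\]
Duality and Doob's inequality give $\|\sum_k|\Delta_k|^2\|_{p/2}\leq C_p\|H\|_{p/2}$. We conclude by Burkholder's inequality for Hilbert space valued martingales and $v_0=\E W=-\E R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Use the pair $(W,W_t)$ with regression matrix $t\Lambda$. The remainders in \eqref{setting} converge in $L^1$ to $R$ and $\frac12\Lambda^{-1}S$. By \eqref{L}, the quantity $\E[L|F||D|^3]$ for this pair is at most $\ell t^{-1}\E|D_t|^4$. Theorem \ref{t1} gives the case $p=1$. For $p=2$, let $t\downarrow0$ in \eqref{master}. This is legitimate because $\Theta_\delta$ is Lipschitz and the coupling does not depend on $t$. Then let $\delta\to\infty$.
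\end{proof}

\subsection{Proofs of applications}\label{pfapp}

\begin{proof}[Proof of Theorem \ref{wishart}]
Following \citet{FK22}, resample one uniformly chosen entry $X_{ik}$, and let $\cG$ be generated by all the original entries. Then $\Lambda=\frac2{nN}I$ and $R=0$. Index the coordinates by unordered pairs. For distinct $i,j,l$,
\[
E_{ij,ij}=\frac1{4N}\sum_k(X_{ik}^2+X_{jk}^2+2X_{ik}^2X_{jk}^2-4),\qquad E_{ij,il}=\frac1{4N}\sum_k(1+X_{ik}^2)X_{jk}X_{lk},
\]
and the entries indexed by disjoint pairs vanish. The summands are centered and independent over $k$, so $\|E\|_2^2\leq C\beta^2n^3/N$. If $X_{ik}$ is replaced by $X_{ik}^*$, then $|D|^2=N^{-1}(X_{ik}^*-X_{ik})^2\sum_{j\neq i}X_{jk}^2$. Hence $\ell\,\E|D|^4\leq8\beta^2n^3/N$, and \eqref{W2} gives the upper bound.

For the lower bound we use the triangle statistic, as \citet{FK22} did for smooth test functions. Take any coupling. Let $A$ and $G$ be the symmetric matrices with zero diagonal formed from $W$ and $Z$. Then
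\[
\E\tr A^3=\frac{n(n-1)(n-2)}{\sqrt N},\qquad\E\tr G^3=0.
\]
In $\E\tr A^4$, each term with four distinct indices equals $1/N$. Each of the $O(n^3)$ other terms is at most $\max_{i,j}\E A_{ij}^4\leq4\beta^2$. Thus $\E\tr A^4\leq C\beta^2n^3$ for $N\geq n$, and likewise $\E\tr G^4\leq Cn^3$. Finally,
\[
\tr A^3-\tr G^3=\tr[(A-G)(A^2+AG+G^2)],\qquad2\hs{AG}^2\leq\tr A^4+\tr G^4.
\]
The Cauchy--Schwarz inequality gives $n^3/\sqrt N\leq C\beta n^{3/2}\|W-Z\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dejong}]
Resample one uniformly chosen variable. Then $R=0$ and $\Lambda=n^{-1}\diag(p_1,\dots,p_d)$, so $L\leq\log(eq)$. For this pair, the proof of Theorem 2.2 of \citet{FK22}, which rests on estimates of \citet{DP17}, establishes $\|E\|_2^2\leq C_qB$ and $\E[|F||D|^3]\leq C_qB$. Apply \eqref{main} and \eqref{Wp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poisson}]
Put $\Delta_{jk}=\E[W_j^2W_k^2]-\Sigma_{jj}\Sigma_{kk}-2\Sigma_{jk}^2$, so that
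\[
\Delta:=\sum_{j,k}\Delta_{jk}=\E|W|^4-\E|Z|^4.
\]
We use the pairs that \citet[Lemma 2.2 and Section 3]{DVZ18} construct by thinning the Poisson measure. They satisfy the assumptions of Theorem \ref{t4} with $R=0$, $\Lambda=\diag(q_1,\dots,q_d)$ and $\E S_{jk}^2\leq(q_j+q_k-1)^2\Delta_{jk}$. Their map $Y\mapsto Y_t$ is linear, and for $Y\in L^4$ in the $i$-th chaos,
\begin{equation}\label{DVZ}
\lim_{t\downarrow0}t^{-1}\E(Y_t-Y)^4\leq2(4i-3)\kappa_4(Y),\qquad\kappa_4(Y)=\E Y^4-3(\E Y^2)^2.
\end{equation}
In particular $\Delta_{jk}\geq0$, $\ell\leq1$ and $\|\Lambda^{-1}S\|_2^2\leq4q^2\Delta$.

Let $W^{(i)}$ collect the coordinates with $q_j=i$, and let $\epsilon$ be a vector of independent uniform signs of the same length. Multilinearity of cumulants gives
\[
\E_\epsilon\kappa_4(\epsilon\cdot W^{(i)})=3\sum_{j,k:\,q_j=q_k=i}\Delta_{jk}-2\sum_{j:\,q_j=i}\Delta_{jj}.
\]
Since $|x|^4\leq\E_\epsilon(\epsilon\cdot x)^4$, we have $|D_t|^4\leq q\sum_{i\leq q}\E_\epsilon(\epsilon\cdot D_t^{(i)})^4$. Applying \eqref{DVZ} to each of the finitely many variables $\epsilon\cdot W^{(i)}$ gives $\rho\leq24q^2\Delta$. Theorem \ref{t4} completes the proof.
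\end{proof}

\begin{thebibliography}{99}

\bibitem[Bobkov and G\"otze(1999)]{BG99}
Bobkov, S. G. and G\"otze, F. (1999). Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 163, 1--28.

\bibitem[Bonis(2020)]{Bo20}
Bonis, T. (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178, 827--860.

\bibitem[Chatterjee and Meckes(2008)]{CM08}
Chatterjee, S. and Meckes, E. (2008). Multivariate normal approximation using exchangeable pairs. \emph{ALEA} 4, 257--283.

\bibitem[D\"obler and Peccati(2017)]{DP17}
D\"obler, C. and Peccati, G. (2017). Quantitative de Jong theorems in any dimension. \emph{Electron. J. Probab.} 22, no.~2.

\bibitem[D\"obler et al.(2018)]{DVZ18}
D\"obler, C., Vidotto, A. and Zheng, G. (2018). Fourth moment theorems on the Poisson space in any dimension. \emph{Electron. J. Probab.} 23, no.~36.

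\bibitem[Eldan et al.(2020)]{EMZ20}
Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2494--2524.

\bibitem[Fang and Koike(2022)]{FK22}
Fang, X. and Koike, Y. (2022). New error bounds in multivariate normal approximations via exchangeable pairs with applications to Wishart matrices and fourth moment theorems. \emph{Ann. Appl. Probab.} 32, 602--631. arXiv:2004.02101.

\bibitem[Fang and Koike(2023)]{FK23}
Fang, X. and Koike, Y. (2023). From $p$-Wasserstein bounds to moderate deviations. \emph{Electron. J. Probab.} 28. arXiv:2205.13307.

\bibitem[Fang et al.(2026)]{FSWW26}
Fang, X., Su, Z.-Y., Wang, J. and Wang, X. (2026). Sharp fourth-moment Wasserstein CLT bounds. arXiv:2610.35354.

\bibitem[F\"ollmer(1985)]{Fo85}
F\"ollmer, H. (1985). An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}, Lecture Notes in Control and Information Sciences 69, 156--163. Springer.

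\bibitem[Lasry and Lions(1986)]{LL86}
Lasry, J.-M. and Lions, P.-L. (1986). A remark on regularization in Hilbert spaces. \emph{Israel J. Math.} 55, 257--266.

\bibitem[Lehec(2013)]{Le13}
Lehec, J. (2013). Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 885--899.

\bibitem[Maurey(1991)]{Ma91}
Maurey, B. (1991). Some deviation inequalities. \emph{Geom. Funct. Anal.} 1, 188--197.

\bibitem[Nourdin and Rosi\'nski(2014)]{NR14}
Nourdin, I. and Rosi\'nski, J. (2014). Asymptotic independence of multiple Wiener--It\^o integrals and the resulting limit laws. \emph{Ann. Probab.} 42, 497--526.

\bibitem[Rai\v{c}(2018)]{Ra18}
Rai\v{c}, M. (2018). A multivariate central limit theorem for Lipschitz and smooth test functions. arXiv:1812.08268.

\bibitem[Reinert and R\"ollin(2009)]{RR09}
Reinert, G. and R\"ollin, A. (2009). Multivariate normal approximation with Stein's method of exchangeable pairs under a general linearity condition. \emph{Ann. Probab.} 37, 2150--2173.

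\bibitem[Rio(2009)]{Ri09}
Rio, E. (2009). Upper bounds for minimal distances in the central limit theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45, 802--817.

\bibitem[Stein(1986)]{St86}
Stein, C. (1986). \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics, Hayward, CA.

\end{thebibliography}

\end{document}
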